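\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spf}{Spf}

\title{Almost all dessins d'enfants have large Galois orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

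\subsection*{The problem}

\subsubsection*{Dessins d'enfants and their fields of moduli}

A \emph{dessin d'enfant} of degree $d$ is a connected covering $f:Y\to\PP^1$ of degree $d$ which is unramified outside $\{0,1,\infty\}$. By Riemann's existence theorem, it amounts to a transitive pair $(a,b)$ of elements of $S_d$, up to conjugation. There are about $d!$ of them. They are all defined over $\overline\Q$, and Grothendieck proposed to study $\Gal(\overline\Q/\Q)$ through its action on these finite sets (\cite{esquisse}). The size of the orbit of $f$ is the degree of its field of moduli $\Q(f)$.

The basic invariants of this action are the cycle types of $a$, $b$ and $ab$ and the group generated by $a$ and $b$. They make up the passport of $f$. There are far fewer passports than dessins, and one expects a typical orbit to be very large. The tables begun in \cite{mssv} agree with this: in degree at most $9$ they contain $1111$ orbits for $1007$ passports (\cite{lmfdb}).

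Invariants, however, only bound orbits from above. In the other direction one has complex conjugation, whose action on pairs is explicit, and which gives the lower bound $2$. As far as we know, it had not been excluded that a positive proportion of all dessins are defined over quadratic fields, or even over $\Q(i)$. The problem we consider is to decide whether the orbit of a typical dessin grows with its degree.

\subsubsection*{Ramification in the field of moduli}

Most of what is known about $\Q(f)$ comes from reduction modulo $p$. S.~Beckmann deduced from Grothendieck's specialization theorem that $p$ is unramified in $\Q(f)$ when it does not divide the order of the monodromy group (\cite{beckmann}). When $p$ divides this order exactly once, M.~Raynaud and S.~Wewers described the stable reduction, and Wewers proved that $p$ is at most tamely ramified (\cite{raynaud}, \cite{wewers}). A.~Obus bounded the higher ramification for many groups with cyclic Sylow subgroups (\cite{obus}). Lower bounds are known for special families, such as the trees of prime degree studied by L.~Zapponi (\cite{zapponi}).

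Two difficulties arise if one wants to use ramification for a typical dessin. There is no criterion for deciding from $(a,b)$ whether the reduction is bad at a prime $p<d$. Moreover, bad reduction does not always force ramification, as dessins defined over $\Q$ show.

\subsection*{Contents of the paper}

\subsubsection*{Galois orbits of random dessins}

We answer the question above:

\medskip
\emph{If $h(d)=o(\log d)$, the proportion of dessins of degree $d$ with $[\Q(f):\Q]\leq h(d)$ tends to $0$} (Corollary~\ref{orbits}).
\medskip

In particular, the dessins defined over fields of bounded degree have density zero. The lower bound is attained by a single inertia group:

\medskip
\emph{For every $\varepsilon>0$ there are an integer $k$ and a constant $c>0$ such that, if $d$ is large and $p$ is a prime with $k+\frac13\leq d/p\leq k+\frac23$, then for a proportion at least $1-\varepsilon$ of the dessins of degree $d$, the ramification index of $\Q(f)$ at a given place above $p$ is at least $c\log d$} (Theorem~\ref{main}).
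\medskip

It also follows that the root discriminant of $\Q(f)$ is at least exponential in $d$, outside an arbitrarily small proportion of dessins.

Our $k$ tends to infinity as $\varepsilon$ tends to $0$. The Sylow $p$-subgroups of the monodromy group are then isomorphic to $(\Z/p\Z)^k$, and the theory of Raynaud and Wewers does not apply. The following two results replace it.

\subsubsection*{Rarity of good reduction}

\emph{For $p$ as above, the proportion of dessins with good reduction at a given place above $p$ is at most $\exp(-(k-1)/4)+o(1)$} (Theorem~\ref{rare}).

\medskip
We count simply branched coverings in characteristic $p$ by means of two different degenerations. This reduces the statement to an estimate for the random transposition walk, stopped when a cycle of length divisible by $p$ appears.

\subsubsection*{Bad reduction over a slightly ramified field}

The second result is not probabilistic. Under mild hypotheses it reads as follows:

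\medskip
\emph{Suppose that a dessin of degree $d<p^2$ has bad reduction, and that it is defined, together with its points above $0,1,\infty$, over a $p$-adic field of ramification index $e$. Then one can choose $O(ed/p)$ cycles of $a$ and $O(ed/p)$ cycles of $b$ such that the two total lengths are at least $p$ and are nearly congruent modulo $p$} (Theorem~\ref{relation}).
\medskip

A random pair satisfies no such relation when $e$ is small compared with $\log d$.

\subsection*{Questions left open}
\begin{itemize}
\item Our bound is far from the expected one. Does the orbit of almost every dessin fill its passport? Theorem~\ref{relation} says nothing once $e$ exceeds the number of cycles, so it cannot give more than a logarithm.
\item Do the same results hold for the subgroups of finite index of $\mathrm{SL}_2(\Z)$? Section~\ref{sec:good} uses the fact that $a$ and $b$ are unrestricted.
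\item Do they hold for the \'etale coverings of a fixed proper curve of genus at least $2$ over a number field? Here Section~\ref{sec:bad} fails as well, since it relies on the branch points.
\end{itemize}

\subsection*{Plan}
The first section recalls what we need about dessins, about coverings of degenerating curves and about random transpositions. The second section shows that good reduction is rare. The third section, which is independent of the second, studies the stable and regular models of a dessin with bad reduction. The fourth section deduces the results on fields of moduli.

\section{Preliminaries}

Throughout, $p\geq5$ is a prime, $K_0$ is the completion of the maximal unramified extension of $\Q_p$, and $W$ is its ring of integers. The valuation $v_p$ is normalized by $v_p(p)=1$. We fix an embedding $\overline\Q\to\overline{K_0}$. We denote by $\cR\subset S_d$ the set of permutations whose cycles all have length prime to $p$.

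\subsection{Dessins and good reduction}\label{dessins}

Put $D=\{0,1,\infty\}$. The points of $f^{-1}(D)$ are the \emph{cusps} of the dessin $f$. They correspond to the cycles of $a$, $b$ and $ab$. The \emph{width} $w_P$ of a cusp $P$ is the length of its cycle. If $Y$ has genus $g$, then
\begin{equation}\label{RH}2g-2+\#\{\text{cusps}\}=d.\end{equation}
A dessin without nontrivial automorphisms is defined over $\Q(f)$.

All the cycles of an automorphism of a transitive pair have the same length. By Burnside's formula, there are therefore at most $\sum_{l\mid d}l^{d/l}(d/l)!=(1+o(1))\,d!$ dessins of degree $d$. By Dixon's theorem \cite{dixon}, a uniformly random pair generates $A_d$ or $S_d$ with probability $1-o(1)$, and then has no nontrivial automorphism. Thus choosing a dessin uniformly and choosing a pair uniformly give the same probabilities, up to $o(1)$.

Let $\Pi$ be the tame fundamental group of $\PP^1\setminus D$ over $\overline{\mathbf F}_p$. The specialization map \cite[XIII]{sga} is a surjection from the free profinite group on two generators onto $\Pi$. A pair $(a,b)$, transitive or not, is \emph{good} if the corresponding homomorphism to $S_d$ factors through $\Pi$. Otherwise we say that the covering has \emph{bad reduction}. We will use two facts.
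\begin{enumerate}[(G1)]
\item If $(a,b)$ is good, then $a,b,ab\in\cR$. The converse holds when $b$ is a transposition. Indeed, up to $x\mapsto1/x$, the covering is then a disjoint union of maps $z\mapsto z^l$ and of one map $z\mapsto cz^i(1-z)^j$, with $l,i,j,i+j$ prime to $p$.
\item If $f$ is defined over a finite extension $K$ of $K_0$, and if the Gauss valuation of $K(x)$ is tamely ramified in $K(Y)$, then $f$ has good reduction. This follows from Abhyankar's lemma and the purity of the branch locus.
\end{enumerate}

\subsection{Coverings of totally degenerate curves}\label{degenerate}

Let $F$ be a complete algebraically closed non-archimedean field of characteristic $p$. Let $U$ be the complement of finitely many points in $\PP^1_F$, defined over a discretely valued subfield. Suppose that every component of the stable marked reduction of $U$ has exactly three special points. Form the tree of groups which has a copy of $\Pi$ for each component, amalgamated along the inertia groups of the nodes. Then the profinite fundamental group of this tree is a quotient of $\pi_1^{\rm tame}(U)$. A tame covering of $U$ comes from this quotient as soon as its residue extensions are separable above the generic point of each component. We refer to \cite{saidi}, and to \cite[Th.~7.6]{illusie} for the logarithmic purity theorem which gives the last assertion.

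The amalgamations depend on choices of generators of the inertia groups. These choices do not affect the number of homomorphisms to $S_d$ with given local conjugacy classes, because all generators of a cyclic subgroup of $S_d$ are conjugate.

\subsection{Random transpositions}\label{walk}

We give $S_d$ the uniform probability measure, and denote by $\langle\ ,\ \rangle$ and $\|\ \|$ the associated scalar product and norm. Let $(X_t)$ be the continuous time walk in which each transposition is applied at rate $1$. Its semigroup is $\exp(-t\Delta)$, where
\[\Delta h(\sigma)=\sum_{\tau\text{ transposition}}\big(h(\sigma)-h(\sigma\tau)\big).\]
The irreducible character $\chi^\lambda$ is an eigenfunction of $\Delta$ (\cite{ds}). Its eigenvalue is
\begin{equation}\label{eigen}
\gamma_\lambda=\binom d2-(\text{sum of the contents of the boxes of }\lambda)\ \geq\ \frac d2(d-\lambda_1).
\end{equation}

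Let $\Delta_\cR=1_\cR\Delta1_\cR$, acting on functions supported on $\cR$. It governs the walk killed on leaving $\cR$. The set $\cR$ is connected for the walk, since from any nontrivial cycle one can split off a cycle of length $1$ or $2$ without leaving $\cR$. By the Perron--Frobenius theorem, the smallest eigenvalue $\kappa$ of $\Delta_\cR$ is simple, and has an eigenfunction $\psi$ which is positive on $\cR$. We normalize it by $\|\psi\|=1$.

\section{Rarity of good reduction}\label{sec:good}

In this section $k\geq1$ is fixed, $d$ tends to infinity, and
\begin{equation}\label{range}k+\tfrac13\leq d/p\leq k+\tfrac23.\end{equation}
Implied constants depend only on $k$.

\begin{thm}\label{rare}
A uniformly random pair in $S_d\times S_d$ is good with probability at most $\exp(-(k-1)/4)+o(1)$.
\end{thm}

We first show that this probability is essentially at most $1/\psi(\id)$. The number $\psi(\id)$ compares the chances of survival of the walk started at the identity and of the walk started at random. The first walk runs no risk for a time of order $1/d$, because its cycles are still short. We will see that afterwards both are killed at the same rate, which is of order $kd$.

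\subsection{Simply branched coverings in characteristic $p$}

In characteristic $0$, letting simple branch points move apart along the segment $(0,\infty)$ gives the tropical description of Hurwitz numbers (\cite{cjm}). In characteristic $p$ a degeneration may be inseparable, as in \cite{bo}. The following lemma shows that this one is not.

\begin{lem}\label{separable}
Let $F$ be as in \S\ref{degenerate}, and let $t_1,\dots,t_n\in F^\times$ have pairwise distinct absolute values. Let $f:Y\to\PP^1_F$ be a tame covering, unramified outside $\{0,\infty,t_1,\dots,t_n\}$, whose monodromy at each $t_j$ is trivial or a transposition. Then the residue extensions of $f$ are separable above the points of type $2$ of the segment $(0,\infty)$ of the Berkovich line.
\end{lem}

\begin{proof}
We may assume that $Y$ is connected. We may also assume that some $t_j$ is a branch point, since otherwise $f$ is a Kummer covering. Let $\omega=df/f$. It has simple poles on $f^{-1}\{0,\infty\}$, and simple zeros at the other ramification points. So $(Y,f^{-1}\{0,\infty\})$ is hyperbolic. Let $\Sigma$ be the skeleton of its stable model, including the legs going to the marked points. The function $|f|$ factors through the retraction onto $\Sigma$. Hence at most one zero of $\omega$ retracts to a given point, and $\Sigma$ contains the preimage of $(0,\infty)$.

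Let $\varphi=-\log\|\omega\|$ for the K\"ahler norm. This is a piecewise linear function on $\Sigma$ (see \cite{ctt}), and it vanishes near the marked points. Let $y\in\Sigma$ be of type $2$, of genus $g_y$ and valence $v_y$. After rescaling, $\omega$ reduces to a nonzero rational form $\omega_y$ on the residue curve. If $P$ is a point of this curve corresponding to a branch of $\Sigma$, the outgoing slope of $\varphi$ is $\ord_P\omega_y+1$. For any other $P$, $\ord_P\omega_y$ is the number of zeros of $\omega$ in the residue disc of $P$. The sum of the outgoing slopes is therefore at least $2g_y-2+v_y-1$.

The Cartier operator fixes $\omega$, is $p^{-1}$-linear, and commutes with reduction. It follows that $\varphi(y)\geq0$, and that $\omega_y$ is exact if $\varphi(y)>0$. An exact form has no simple pole, so in this case no outgoing slope is zero.

Suppose that $\varphi$ has a positive maximum, attained at $y$. All the outgoing slopes are then at most $-1$, so $2g_y-2+2v_y\leq1$. This contradicts $v_y\geq1$ and $2g_y-2+v_y\geq0$. Thus $\|df/f\|=1$ on $\Sigma$, which gives the result.
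\end{proof}

\begin{prop}\label{inequality}
For a uniformly random pair, $\psi(\id)\,\EE\big[1_{(a,b)\text{ good}}\,\psi(ab)\big]\leq1$.
\end{prop}

\begin{proof}
Let $r_n(\sigma,\sigma')$ be the number of walks from $\sigma$ to $\sigma'$ which consist of $n$ transpositions and stay in $\cR$. We claim that
\begin{equation}\label{count}
\sum_{(a,b)\text{ good}}r_n(ab,\id)\leq\sum_{\sigma,\sigma'\in\cR}r_n(\sigma,\sigma').
\end{equation}
This is clear for $n=0$. For $n\geq1$, let $t_1,\dots,t_n$ be algebraically independent over $\mathbf F_p$, and let $U=\PP^1\setminus\{0,\infty,t_1,\dots,t_n\}$ over an algebraically closed field containing them. Let $H$ be the number of homomorphisms $\pi_1^{\rm tame}(U)\to S_d$ whose monodromy at each $t_j$ is a transposition. It does not depend on the field.

Take first $t_j=c_jt^j$, where the $c_j$ are independent constants and the valuation is $t$-adic. The reduction of $U$ is a chain of $n$ lines, each carrying one $t_j$. By Lemma~\ref{separable}, all our homomorphisms come from the tree of groups. By (G1), $H$ is the right hand side of~\eqref{count}.

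Take next $t_j=1+c_jt^j$. The reduction now consists of a line carrying $0$ and $\infty$, to which is attached a chain carrying the $t_j$. The first line contributes an arbitrary good pair. By (G1), the number of homomorphisms coming from the tree of groups is the left hand side of~\eqref{count}. It is at most $H$, which proves the claim.

The matrix of $\exp(-t\Delta_\cR)$ is $\exp(-\binom d2t)\sum_nr_nt^n/n!$. When $t\to\infty$, its entry $(\sigma,\sigma')$ is equivalent to $\exp(-\kappa t)\psi(\sigma)\psi(\sigma')/d!$. So~\eqref{count} bounds the quantity in the statement by $\langle\psi,1\rangle^2\leq1$.
\end{proof}

\subsection{The expected number of cycles of a given length}

Let $V_m(\sigma)$ be the number of cycles of length $m$ of $\sigma$. For integers $0<u<v\leq d$ with $u+v>d$, let $\chi_{\{u,v\}}$ be the character of the partition $(d-u,\,d-v+1,\,1^{u+v-d-1})$. This partition is obtained from $(d)$ by lowering $u$ contents by $v$, so its eigenvalue is $uv$.

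Part (i) of the next lemma is due to G.~Alon and G.~Kozma (\cite[Th.~3]{ak}). The case $\sigma=\id$ of (ii) is a formula of N.~Berestycki and Kozma (\cite{bk}).

\begin{lem}\label{formula}
Let $1\leq m\leq d$.
\begin{enumerate}[(i)]
\item One has $mV_m=1+\sum\pm\chi_{\{m,i\}}$, the sum being over $d-m<i\leq d$, $i\neq m$.
\item Let $\sigma\in S_d$. Mark the $d$ letters independently, each at an exponential time of rate $m$. Let $Z_t$ be the total length of the cycles of $\sigma$ which contain a marked letter at time $t>0$. Put $q=\exp(-mt)$. Then, for the walk started at $\sigma$,
\[m\,\EE_\sigma V_m(X_t)=\Pr(Z_t\geq m)+\frac q{1-q}\Pr(Z_t=m).\]
\end{enumerate}
\end{lem}

\begin{proof}
The polynomial $\EE z^{Z_t}$ is the product of $q^l+z^l-(qz)^l$ over the cycle lengths $l$ of $\sigma$. By Frobenius' formula it equals $\sum_\lambda\chi^\lambda(\sigma)s_\lambda$, where $s_\lambda$ is the Schur function specialized at these power sums. This is a hook Schur function in $2+1$ variables. By \cite{br}, it vanishes if $\lambda_3\geq2$, and in the remaining cases it is given by
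\[\frac{q-z}{(1-q)(1-z)}\,s_\lambda=
\begin{cases}
\dfrac{q^{d+1}}{1-q}-\dfrac{z^{d+1}}{1-z}&\text{if }\lambda=(d),\\[2ex]
(-1)^{u+v-d-1}(q^vz^u-q^uz^v)&\text{if }\chi^\lambda=\chi_{\{u,v\}}.
\end{cases}\]
The factor on the left equals $\frac1{1-q}-\frac1{1-z}$. Taking the coefficient of $z^m$ gives
\[\frac{\Pr(Z_t=m)}{1-q}-\Pr(Z_t\leq m)=\sum_i\pm\exp(-mit)\,\chi_{\{m,i\}}(\sigma).\]
When $t\to0$ the left hand side tends to $mV_m(\sigma)-1$, whence (i). The right hand side is then the value at $\sigma$ of $\exp(-t\Delta)(mV_m-1)$, whence (ii).
\end{proof}

\subsection{The killed walk}

From now on $m$ ranges over $p,2p,\dots,kp$. By~\eqref{range}, both $m$ and $d-m$ are of order $d$. Put
\[h_m=\sum_{d-m<i\leq d}\frac1{mi},\qquad\kappa_0=\sum_m\frac1{h_m},\qquad T=\frac{6\log d}p.\]
Since $d-m\leq1/h_m\leq d$, we have $(k-1)d/2\leq\kappa_0\leq kd$. Let $S(t)$ be the probability that the walk started at $\id$ stays in $\cR$ up to time $t$.

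\begin{lem}\label{survival}
One has $S(T)\geq(1-o(1))\exp\big(-\kappa_0(T-\frac1{2d})\big)$.
\end{lem}

\begin{proof}
Put $\eta=d^{-5/4}$ and $\eta'=d^{-3/2}$. We first bound the probability $\theta_m$ that the walk started at an arbitrary $\sigma$ has a cycle of length $m$ at some time in $[\eta,2\eta]$.

The process $Z_t$ is nondecreasing, and it leaves the value $m$ at rate $m(d-m)$. So $\int_0^\infty\Pr(Z_t=m)\,dt\leq1/(m(d-m))$. Since $q/(1-q)\leq1/(mt)$, Lemma~\ref{formula} gives
\[\int_\eta^{2\eta+\eta'}m\,\EE_\sigma V_m(X_t)\,dt\leq\eta+O(d^{-3/2}).\]
On the other hand, suppose that $\sigma'$ has a cycle of length $m$. This cycle is the only marked one with probability $(1-q^m)q^{d-m}$. Hence $m\,\EE_{\sigma'}V_m(X_t)\geq\sum_{d-m<i\leq d}q^i$, and
\[\int_0^{\eta'}m\,\EE_{\sigma'}V_m(X_t)\,dt\geq h_m\big(1-\exp(-m(d-m)\eta')\big).\]
By the strong Markov property, $\theta_m\leq\eta/h_m+O(d^{-1/2})$. So, whatever its starting point, the walk visits the complement of $\cR$ during $[\eta,2\eta]$ with probability at most $\theta=\kappa_0\eta+O(d^{-1/2})$. Note that $\theta=O(d^{-1/4})$.

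Put $S_i=S(\frac1{2d}+i\eta)$ for $i\geq-1$. The transpositions applied before time $\frac1{2d}$ form a random graph with edge probability at most $\frac1{2d}$. The component of a given letter has expected size at most $2$, so with probability $1-o(1)$ all the components have fewer than $p$ letters. Thus $S_0=1-o(1)$.

The Markov property gives $S_i-S_{i+1}\leq\theta S_{i-1}$ for $i\geq0$. By induction, as in the proof of the Lov\'asz local lemma, $S_{i+1}\geq(1-2\theta)S_i$. Substituting this back, we get for $i\geq1$
\[S_{i+1}\geq\Big(1-\frac\theta{1-2\theta}\Big)S_i\geq\exp\big(-\kappa_0\eta-O(d^{-1/2})\big)S_i.\]
The time $T$ is reached after $O(d^{1/4}\log d)$ steps, so the errors add up to $o(1)$.
\end{proof}

\begin{lem}\label{spectral}
\begin{enumerate}[(i)]
\item $\kappa=O(d)$ and $\|\psi-1\|=O(d^{-1/2})$.
\item $\kappa\geq\kappa_0-O(d^{1/2})$.
\item $S(T)=\exp(-\kappa T)\langle\psi,1\rangle\psi(\id)+O(d^{-d/2})$.
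\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal B$ be the span of the $\chi^\lambda$ such that $\lambda$ and $(d)$ have the same multiset of contents modulo $p$. By the Murnaghan--Nakayama rule, multiplication by $V_m$ removes a ribbon of length $m$ and adds another. As $p$ divides $m$, it preserves $\mathcal B$. So does multiplication by $1_\cR$, which is a polynomial in the $V_m$. Hence $\exp(-t\Delta_\cR)1_\cR\in\mathcal B$, and letting $t\to\infty$ we get $\psi\in\mathcal B$.

Let $\chi^\lambda\in\mathcal B$ be nontrivial, and let $j=d-\lambda_1$. The contents of the boxes outside the first row are congruent to $d-1,\dots,d-j$. One of them is $-1$, so $j>d-kp\geq p/3$. By~\eqref{eigen}, $\gamma_\lambda\geq dp/6$.

The complement of $\cR$ has measure at most $k/p$. So $\langle\Delta1_\cR,1_\cR\rangle\leq\binom d2k/p$, and $\kappa=O(d)$. Since $\kappa=\langle\Delta\psi,\psi\rangle\geq\frac{dp}6\|\psi-\langle\psi,1\rangle\|^2$, we obtain (i).

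By the minimax principle, the other eigenvalues of $\Delta_\cR$ on $1_\cR\mathcal B$ are at least $dp/6$. Now $S(T)$ is the value at $\id$ of $\exp(-T\Delta_\cR)1_\cR$, and $|h(\id)|\leq\sqrt{d!}\,\|h\|$ for every $h$. As $\exp(-dpT/6)=d^{-d}$, we obtain (iii).

Finally, put $\psi_{m,i}=\langle\psi,\chi_{\{m,i\}}\rangle$. Since $\langle\psi,V_m\rangle=0$, Lemma~\ref{formula} gives $\langle\psi,1\rangle\leq\sum_i|\psi_{m,i}|$. By (i), the at most $k$ terms with $p\mid i$ contribute $O(d^{-1/2})$. By the Cauchy--Schwarz inequality,
\[1-O(d^{-1/2})\leq h_m\sum_{p\nmid i}mi\,\psi_{m,i}^2.\]
The characters which occur here for different $m$ are distinct. Dividing by $h_m$ and summing over $m$ gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rare}]
By Lemma~\ref{spectral}, $\psi(\id)\geq\exp(\kappa T)S(T)-o(1)$ and $(\kappa-\kappa_0)T\geq-o(1)$. By Lemma~\ref{survival},
\[\psi(\id)\geq(1-o(1))\exp(\kappa_0/2d)\geq(1-o(1))\exp((k-1)/4).\]
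Since $ab$ is uniformly distributed and $\|\psi-1\|=o(1)$, Proposition~\ref{inequality} concludes.
\end{proof}

\section{Bad reduction over a slightly ramified field}\label{sec:bad}

In this section $K=K_0(\pi)$, where $\pi^e=p$ and $e<p$. Every extension of $K_0$ of degree less than $p$ has this form. We consider a dessin $f:Y\to\PP^1_K$ of degree $d<p^2$, and put $\nu=d/p$. We assume that $Y$ has genus at least $2$, that $f$ has no nontrivial automorphism over $\overline K$, and that all the cusps are $K$-rational and have width prime to $p$. If $I$ is a set of cusps, $w(I)$ denotes the sum of their widths.

\begin{thm}\label{relation}
Suppose that $f$ has bad reduction. Let $\Gamma$ be an upper bound for $\gcd(w_P,w_Q)$, where $P\neq Q$ range over the cusps above $\{0,1\}$. Then there are sets $I$ and $J$ of cusps, above $0$ and $1$ respectively, such that:
\begin{itemize}
\item $I$ and $J$ have at most $60e\nu$ elements;
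\item $w(I)\geq p$ and $w(J)\geq p$;
\item the distance from $w(I)-w(J)$ to $p\Z$ is at most $1000\,\Gamma(e\nu)^3$.
\end{itemize}
\end{thm}

Let us outline the proof. On a regular model of $Y$, the vertical ramification of $f$ has total size at most $ed$. Each component above $x=0$ at which the dual graph branches uses a part of this total, proportional to the order of $x$ along the component. Wild ramification makes $x$ close to a $p$-th power, so this order should be divisible by $p$. There are then only $O(e\nu)$ branchings, and the relation comes from computing a degree above $0$ and above $1$.

The order of $x$ can in fact be prime to $p$. We will show that this happens on few components (Proposition~\ref{budget}), and that the order is then small (Lemma~\ref{small}). The second point requires a bound for the wild monodromy, with which we begin.

We give $\cX=\PP^1_W$ the log structure defined by $D$, and $W$ the trivial one. A model of $Y$ is given the log structure defined by its special fibre and the cusps. If it maps to $\cX$, we denote by $\cL$ the pullback of $\Omega_{\cX/W}(\log D)\simeq\cO(1)$. A component of its special fibre is \emph{dominant} if it maps onto the special fibre of $\cX$, and \emph{contracted} otherwise.

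Recall that for an extension of complete discretely valued fields of characteristic $0$, of degree $n$ and ramification index $N$,
\begin{equation}\label{different}\ord(\text{different})\leq N-1+\ord(n).\end{equation}
This needs no hypothesis on the residue fields: if $\pi_0$ is a uniformizer of the base, the trace of $1/(n\pi_0)$ is not integral.

\subsection{The stable model}

Let $L$ be the smallest extension of $K$ over which $Y$ has stable reduction. Let $\cZ$ be the stable model over $\cO_L$ of $Y$ marked by its cusps, $\overline Z$ its special fibre, and $\omega_\cZ$ its log canonical sheaf. An element of $\Gal(\overline K/K)$ which acts trivially on $\overline Z$ fixes $L$ (\cite[Th.~10.4.44]{liu}).

A Berkovich point above the Gauss point has three branches leading to cusps, one above each point of $D$. It is therefore a vertex of the stable skeleton. Hence $f$ extends to a morphism of log schemes $\cZ\to\cX$.

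\begin{lem}\label{jacobian}
The cokernel of $\cL\to\omega_\cZ$ is killed by $p$.
\end{lem}

\begin{proof}
Write $\omega_\cZ=\cL(C)$, where $C$ is an effective vertical Cartier divisor. On a component where the coefficient of $C$ is maximal, $C$ has degree at most $0$. This component is dominant, because $\omega_\cZ$ is ample. We conclude by~\eqref{different}, with $N=1$ and $n<p^2$.
\end{proof}

Let $\varpi$ be a uniformizer of $L$, let $\Phi\in W[u]$ be its minimal polynomial, and put $\delta=\varpi\Phi'(\varpi)/p\in\cO_L$.

\begin{prop}\label{fontaine}
One has $v_p(\delta)\leq1/(p-1)$.
\end{prop}

We measure ramification by the components of a tube around the roots of $\Phi$, following Fontaine \cite{fontaine} and Abbes--Saito \cite{as}. The width of the tube is $|p|^{1+1/(p-1)}$. This is the radius below which $z\mapsto z^p$ splits around $1$ (see \cite[Ch.~3]{lepage}), and we show that $f$ can be inverted with the same precision.

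\begin{proof}
Let $\mu\in\overline K^\times$ with $v_p(\mu)>1/(p-1)$. Let $\mathbf D$ be the largest closed disc around $\varpi$ on which $|\Phi|\leq|p\mu|$. It does not contain $0$, so its radius $r$ is less than $|\varpi|$. We will show that $\varpi$ is the only root of $\Phi$ in $\mathbf D$. Then $|\Phi'(\varpi)|\,r=|p\mu|$, so $|\delta|>|\mu|$, and the result follows.

Let $L'$ be a large finite Galois extension of $K_0$. Let $R\simeq\cO_{L'}\langle t\rangle$ be the ring of functions bounded by $1$ on $\mathbf D$. It is a $W[[u]]$-algebra, and $\Phi(u)\in p\mu R$. Since $\cO_L=W[[u]]/\Phi$, we can lift $\cZ$ to a stable marked curve over $W[[u]]$ which is log smooth for the log structure defined by $u$. Pull it back to $R$ and complete it $p$-adically. As $\cX$ is log smooth, the morphism $f$, which is given modulo $\Phi(u)$, lifts to log morphisms $f_i$ on the members of an affine open covering. On the overlaps, the $f_i$ agree modulo $p\mu$.

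\emph{On each overlap there is a unique automorphism $g_{ii'}$ of log schemes over $R$, congruent to the identity modulo $\mu$, such that $f_{i'}=f_i\circ g_{ii'}$.} It suffices to prove this on a small open subset $\Spf\mathcal A$. Choose a log \'etale coordinate $z$ on it, lifted from $\cZ$, and put $\partial=z\,d/dz$. By symmetry we may assume that $x$ is a log \'etale coordinate on its image in $\cX$. Put $j=\partial\log f_i^*x$.

On $\cZ$, the corresponding function divides $p$ by Lemma~\ref{jacobian}. It is thus a section of the log structure, so it also divides its own derivative. Hence $j$ divides $p$ and $\partial j$ modulo $\Phi(u)$. Since $\Phi(u)\in p\mu R$, it divides $p$, then $\Phi(u)$, and then $\partial j$ in $\mathcal A$. So it divides all the $\partial^nj$.

The automorphisms congruent to the identity modulo $\mu$ are the $g_h$ defined by $g_h^*z=z\exp(h)$, with $h\in\mu\mathcal A$. Taylor's formula gives
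\[\log\frac{g_h^*f_i^*x}{f_i^*x}=\sum_{n\geq1}\partial^{n-1}(j)\frac{h^n}{n!}=j\Big(h+\sum_{n\geq2}c_n\frac{h^n}{n!}\Big),\qquad c_n\in\mathcal A.\]
Because $v_p(\mu)>1/(p-1)$, the last sum is a contraction of $\mu\mathcal A$. The whole expression is therefore a bijection from $\mu\mathcal A$ onto $j\mu\mathcal A$. This ideal contains $p\mu\mathcal A$, hence $\log(f_{i'}^*x/f_i^*x)$. This proves the assertion.

By uniqueness the $g_{ii'}$ form a cocycle. We reglue along it and algebraize. This gives a stable marked curve $\cZ'$ over $R$, with a morphism to $\cX$. Its reduction modulo the maximal ideal of $\cO_{L'}$ is $\overline Z\times\mathbf A^1$. At a root $\sigma\varpi\in\mathbf D$ of $\Phi$, where $\sigma\in\Gal(L'/K_0)$, the $g_{ii'}$ are trivial. So the fibre there is the conjugate of $(\cZ,f)$ by $\sigma$.

Over $R[1/p]$ the curve $\cZ'$ is smooth and the morphism is log \'etale. We thus have a connected family of coverings of $\PP^1\setminus D$ in characteristic $0$, one of whose fibres is $f$. Since $f$ has no automorphisms, this family is constant. By the uniqueness of stable models over the normal ring $R$, we get an isomorphism $\cZ\otimes_{\cO_L}R\simeq\cZ'$, where $\cO_L$ maps to $R$ through the constants. Its reduction is a family of automorphisms of $\overline Z$ parametrized by $\mathbf A^1$. Such a family is constant, and evaluating at $\varpi$ shows that it is the identity.

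Suppose now that $\sigma\varpi\in\mathbf D$. Then $\sigma\varpi/\varpi$ reduces to $1$. So does the $e$-th root of unity $\sigma\pi/\pi$, and $\sigma$ fixes $K$. By the above, the unique isomorphism between $f$ and its conjugate by $\sigma$ reduces to the identity of $\overline Z$. This means that $\sigma$ acts trivially on $\overline Z$, so $\sigma\varpi=\varpi$.
\end{proof}

\begin{lem}\label{derivation}
Locally on $\cZ$, there is a linear map $\xi:\Omega^{\log}_{\cZ/W}\to\cO_\cZ/p$ which kills the image of $\cL$ and sends $\dlog\pi$ to a unit multiple of $\delta$.
\end{lem}

\begin{proof}
The module $\Omega^{\log}_{\cO_L/W}$ is generated by $\dlog\varpi$, whose annihilator is $(p\delta)$. Write $\Phi=u^n+pV$, with $V(\varpi)$ a unit. Then $e\dlog\pi=\dlog p=-\delta V(\varpi)^{-1}\dlog\varpi$. So it suffices to have $\xi(\dlog\varpi)=1$.

By log smoothness, maps with $\xi(\dlog\varpi)=1$ exist locally, and they form a torsor under $\omega_\cZ^{-1}/p$. Their restrictions to $\cL$ define a global section of $\cL^{-1}/\omega_\cZ^{-1}$, a sheaf which is killed by $p$. We have $H^0(\cZ,\cL^{-1})=0$. Moreover $H^1(\cZ,\omega_\cZ^{-1})$ is torsion free, because $H^0(\overline Z,\omega_\cZ^{-1})=0$. So this global section is zero, and $\xi$ can be corrected locally so as to kill $\cL$.
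\end{proof}

\subsection{The regular model}

Let $\cY$ be a regular proper model of $Y$ over $\cO_K$ which maps to $\cX$, and on which the reduced special fibre and the closures of the cusps form a strict normal crossings divisor. We call this divisor the boundary. For a component $E$ of the special fibre, let $N_E$ be its multiplicity, $g_E$ its genus, and $l_E=\deg\cL|_E$. Put
\[\chi_E=2g_E-2+\#\{\text{points where $E$ meets the rest of the boundary}\}.\]
The log canonical sheaf $\omega_{\cY/\cO_K}(\text{boundary}-\operatorname{div}\pi)$ has degree $\chi_E$ on $E$. It equals $\cL(A)$ for a vertical divisor $A=\sum A_EE$. By~\eqref{RH},
\[A\cdot E=\chi_E-l_E,\qquad\sum N_E\chi_E=\sum N_El_E=d.\]
By~\eqref{different}, $A_E\leq eN_E$ if $E$ is dominant.

Call $E$ \emph{principal} if $\chi_E\geq1$. A dominant component is principal, since it meets the rest of the boundary above each point of $D$. The other components form chains of rational curves. A branch issuing from a principal component $E$ is called a \emph{link} if it leads, through such a chain (possibly empty), to a principal component or to a cusp. Otherwise it is a \emph{dead end}. After blowing down, we may assume that no dead end contains a $(-1)$-curve. The multiplicities then decrease along a dead end, down to $N_E/n$ for an integer $n\geq2$, its \emph{index}.

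The \emph{star} of $E$ is the union of $E$ and its dead ends. If $E$ has $v_E$ links and has dead ends of indices $n_i$, put
\[\chi_E^*=2g_E-2+v_E+\sum_i(1-1/n_i).\]
The sum of $N_F\chi_F$ over the star is $N_E\chi^*_E$. Since $v_E\geq1$ and $\chi_E\geq1$, one checks at once that
\begin{equation}\label{orbifold}
\chi^*_E\geq0,\qquad\#\{i:n_i\geq5\}\leq4\chi^*_E,\qquad v_E\leq4\chi^*_E\ \text{ if }v_E\geq2.
\end{equation}

Let $C$ be a divisor supported on the boundary. At a point where $E$ meets another boundary component $F$, define the \emph{flow} of $C$ from $E$ to $F$ as the integer $N_EC_F-N_FC_E$, with $N_F=0$ if $F$ is a cusp. The total flow out of $E$ is $N_E(C\cdot E)$. If $F$ is vertical, the flow equals $N_EN_F(C_F/N_F-C_E/N_E)$.

We apply this to $A$, and to the pullback $M$ of the section $x=0$. We have $M\cdot E=l_E$, and $M_E>0$ if and only if $E$ is contracted to $0$.
\begin{itemize}
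\item The flow of $M$ is conserved at contracted components and vanishes on dead ends. It goes from the dominant components to the cusps above $0$, and such a cusp $P$ receives $w_P$. It has no cycles, since $M/N$ increases along it. So it is everywhere at most $d$ in absolute value.
\item The flow of $A$ is constant along each link, and vanishes on links ending at a cusp. If $E$ is principal and contracted, the total flow out of $E$ through its links is $N_E\chi^*_E$.
\end{itemize}

\subsection{Differentials relative to $W$}

Let $\Omega=\Omega^{\log}_{\cY/W}/p$. At a closed point, choose parameters $t_1,t_2$ adapted to the boundary, and lift $\pi$ to an element $\tilde\pi\in W[[t_1,t_2]]$ which is a unit times a monomial. The completed local ring is
\[W[[t_1,t_2]]/(p-\tilde\pi^e)=\cO_K[[t_1,t_2]]/(\pi-\tilde\pi).\]
The first presentation shows that $\Omega$ is locally free of rank $2$ over $\cO_\cY/p$, with basis formed by the $\dlog t_i$ or $dt_i$. For each $E$ there is a residue sequence
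\[0\to\Omega_E(\log)\to\Omega|_E\to\cO_E\to0,\qquad\deg\Omega_E(\log)=\chi_E.\]
Let $s:\cL\to\Omega$ be the pullback map. By adjunction, the second presentation shows that $A$ is effective, and that its equation is $s\wedge\dlog\pi$ modulo $p$.

Let $B_E\in[0,eN_E]$ be the order of vanishing of $s$ along $E$, and let $B=\sum B_EE$. Thus $B\leq A$. We say that $E$ is \emph{saturated} if $B_E=eN_E$. On the union of the unsaturated components, $s$ induces a map $\bar s:\cL(B)\to\Omega$, which is nonzero on each of them.

\begin{prop}\label{budget}
The following inequalities hold, the sums being over principal components:
\[\text{\rm(i)}\ \ \sum M_E\chi^*_E\leq ed,\qquad\qquad\text{\rm(ii)}\ \ \sum_{p\nmid M_E}N_E\chi^*_E\leq4\nu.\]
\end{prop}

Part (i) is a computation with a weight function, in the manner of \cite{bn}. The residue calculation in (ii) is the one of the Camacho--Sad formula.

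\begin{proof}
(i) On one hand, $A\cdot M=\sum A_El_E\leq ed$. On the other hand, omitting the horizontal part of $M$ gives $A\cdot M\geq\sum M_F\chi_F$, summed over all vertical components. This equals $\sum M_E\chi^*_E$, since $M/N$ is constant on each star.

(ii) Put $\beta_E=\deg\cL(B)|_E$, so that $\sum N_E\beta_E=d$. If $E$ is unsaturated, the residue sequence gives $\beta_E\leq0$ when the residue of $\bar s$ along $E$ is nonzero, and $\beta_E\leq\chi_E$ when it is zero. If $E$ is saturated and contracted, then $\beta_E\leq0$, because $B/N$ is maximal at $E$. In particular $\beta_E\leq0$ whenever $E$ is not principal.

For $E$ principal, let $b_E$ be the sum of $N_F\beta_F$ over its star. Then $d\leq\sum b_E$. Every $E$ falls under one of the following cases.
\begin{enumerate}[(a)]
\item \emph{One has $\beta_E\leq0$.} Then $b_E\leq0$. This is the case if $p\nmid M_E$, because $\dlog x$ generates $\cL$ near $E$ and has residue $M_E$.
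\item \emph{The component $E$ is saturated and dominant.} Then $A-B$ is effective and has coefficient $0$ at $E$. Its flow out of $E$ through each link is therefore nonnegative. Summing $N_F(A-B)\cdot F$ over the star, we get $b_E\leq N_E\chi^*_E$.
\item \emph{The component $E$ is unsaturated and the residue of $\bar s$ along $E$ is zero.} Let $F_1,\dots,F_r$ be a dead end of index $n$, and put $F_0=E$. Suppose that $\beta_{F_i}=0$ for all $i\geq1$. Then $B/N$ is constant on $F_0,\dots,F_r$, so these components are unsaturated. Also $\cL(B)$ is trivial on $F_1\cup\dots\cup F_r$, so $\bar s$ becomes a section of $\Omega$ there. Let $\rho_i$ be its residue along $F_i$, evaluated at $F_0\cap F_1$ if $i=0$. For $i\geq1$ it is a constant. If $t$ is a local equation of $F_i$ at its generic point, the residue theorem for $\bar s-\rho_i\dlog t$ on $F_i$ gives
\[\rho_{i-1}+(F_i\cdot F_i)\rho_i+\rho_{i+1}=0\qquad(1\leq i\leq r,\ \rho_{r+1}=0).\]
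The integers $N_{F_i}/N_{F_r}$ satisfy the same relations, so $\rho_0=n\rho_r$. We have $\rho_0=0$ by hypothesis, and $\rho_r\neq0$ because $\chi_{F_r}=-1$. So $p$ divides $n$.

Consequently a dead end of index $n$ prime to $p$ has some $\beta_{F_i}<0$, and contributes at most $-N_E/n$ to $b_E$. Using~\eqref{orbifold}, we get
\[b_E\leq N_E\chi^*_E+\sum_{p\mid n_i}N_E/n_i\leq(1+4/p)N_E\chi^*_E.\]
\end{enumerate}
Since $\sum N_E\chi^*_E=d$, adding up gives $d\leq d+4\nu-\sum_{p\nmid M_E}N_E\chi^*_E$.
\end{proof}

The dual graph of the boundary embeds in the Berkovich space of $Y$ over $K$. Let $\Sigma$ be the image in this space of the skeleton of $\cZ$, including its legs. It contains the cusps and the dominant components. Each connected component of its complement has a single boundary point. So an injective path with both ends in $\Sigma$ lies in $\Sigma$.

\begin{lem}\label{shallow}
If $E\in\Sigma$ and $B_E=0$, then $A_E/N_E\leq e/(p-1)$.
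\end{lem}

\begin{proof}
At the generic point of $E$, complete the image of a generator of $\cL$ to a basis $(s_1,s_2)$ of $\Omega$. Write $\dlog\pi=\alpha_1s_1+\alpha_2s_2$. Then $\alpha_2$ has order $\min(A_E,eN_E)$.

Since $E\in\Sigma$, its valuation extends to that of a component of a log blow-up of $\cZ$. A log blow-up is log \'etale, so the map $\xi$ of Lemma~\ref{derivation} is defined there. Applying it to $\dlog\pi$, we see that $\alpha_2$ divides $\delta$ modulo $p$. We conclude by Proposition~\ref{fontaine}.
\end{proof}

\begin{lem}\label{small}
Let $E$ be a principal component joined by a link to a dominant component. If $p\nmid M_E$, then $M_E\leq48(e\nu)^2$.
\end{lem}

\begin{proof}
The flow of $M$ enters $E$ through the given link, and continues to a cusp. So $E\in\Sigma$ and $v_E\geq2$. By~\eqref{orbifold}, $\chi^*_E\geq1/2$, and Proposition~\ref{budget} gives $N_E\leq8\nu$.

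Since $\chi^*_E>0$, the flow of $A$ out of $E$ is positive on some link. We can keep following links with positive flow until we reach a dominant component. Along this path $A/N$ is strictly increasing, so the path is injective and lies in $\Sigma$. Let $E'$ be the first principal component on it such that $p\mid M_{E'}$. There is one, since $M$ vanishes on dominant components.

The component preceding $E'$ has coefficient in $M$ prime to $p$. Otherwise the relations $M\cdot F=0$ along the link would make $p$ divide the coefficient of the preceding principal component. So $\dlog x$ does not vanish at the point where the path reaches $E'$, and $B_{E'}=0$.

Put $\epsilon=e/(p-1)$. By Lemma~\ref{shallow}, $0<A_{E'}/N_{E'}\leq\epsilon$, and hence $N_{E'}\geq1/\epsilon$. Either $M_{E'}=0$, or $v_{E'}\geq2$ and Proposition~\ref{budget} gives $M_{E'}\leq2ed$. So $M_{E'}/N_{E'}\leq2ed\epsilon$.

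At each step of the path, the flow of $A$ is at least $1$ and that of $M$ is at most $d$ in absolute value. So $M/N$ varies by at most $d\epsilon$ between $E$ and $E'$. Thus $M_E/N_E\leq(2e+1)d\epsilon\leq6e^2\nu$.
\end{proof}

\subsection{The relation between the widths}

\begin{proof}[Proof of Theorem \ref{relation}]
Let $z$ be a point of a dominant component $G$ lying above $0$. Let $m_z$ be the order of $x|_G$ at $z$. It is the coefficient in $M$ of the other boundary component through $z$, and $\sum_zm_z=l_G$. The branch at $z$ is a link, on which the flow of $M$ is $N_Gm_z$. We call $z$ \emph{plain} if this link ends at a cusp $P$. We then call $P$ plain as well, and $w_P=N_Gm_z$. The other points and cusps above $0$ are called \emph{special}. We use the same terms above $1$, where all the previous results hold by symmetry.

The link of a special point or cusp ends at a principal component $E$ which is contracted to $0$ and has $v_E\geq2$. By~\eqref{orbifold} and Proposition~\ref{budget}, the total number of special points and cusps above $0$ is at most
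\[4\sum_{M_E>0}\chi^*_E\leq4(e\nu+4\nu)\leq20e\nu.\]

By (G2), some dominant component $G$ is wildly ramified: either $p\mid N_G$, or $G$ is inseparable over the line. For such a $G$, $p$ divides every $N_Gm_z$, so all its points above $0$ are special. The widths of the special cusps add up to the sum of $N_Gm_z$ over all the special points. So they add up to at least $p$. In particular $\nu\geq1$.

Let $z$ be special, with link ending at $E$. As $M_G=0$, the relations $M\cdot F=0$ along the link show that $m_z$ divides $M_E$. Suppose that $p\nmid m_z$. If $p\mid M_E$, then $m_z\leq M_E/p\leq2e\nu$ by Proposition~\ref{budget}. If $p\nmid M_E$, Lemma~\ref{small} applies. Thus, for every special $z$,
\begin{equation}\label{dichotomy}p\mid m_z\quad\text{or}\quad m_z\leq48(e\nu)^2.\end{equation}

Let $\mathcal G$ be the set of dominant components with $N_G>\Gamma$. By the definition of $\Gamma$, such a component has at most one plain point above $\{0,1\}$. So it has a special point above $0$ or $1$, and $\#\mathcal G\leq40e\nu$. Let $I$ consist of the special cusps above $0$ and of the plain cusps above $0$ which are linked to a member of $\mathcal G$. Then $\#I\leq60e\nu$, $w(I)\geq p$, and
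\[w(I)=\sum_{G\in\mathcal G}N_Gl_G+\sum_{G\notin\mathcal G}\ \sum_{\substack{z\in G\text{ special}\\ \text{above }0}}N_Gm_z.\]
By~\eqref{dichotomy}, the second sum is congruent modulo $p$ to an integer between $0$ and $960\,\Gamma(e\nu)^3$. Define $J$ in the same way above $1$. The first sum is the same for $I$ and $J$, which gives the result.
\end{proof}

\section{Fields of moduli of random dessins}

\subsection{Ramification and degree}

\begin{thm}\label{main}
For every $\varepsilon>0$ there are an integer $k$ and a constant $c>0$ with the following property. Let $d$ be large enough, let $p$ be a prime with $k+\frac13\leq d/p\leq k+\frac23$, and fix a place of $\overline\Q$ above $p$. Then, for a proportion at least $1-\varepsilon$ of the dessins $f$ of degree $d$, the ramification index of $\Q(f)$ at this place is at least $c\log d$.
\end{thm}

\begin{proof}
By \S\ref{dessins} we may work with a uniformly random pair $(a,b)$. Each of $a$, $b$ and $ab$ is uniform. Recall that a uniform permutation has on average $1/i$ cycles of length $i\leq d$, and at most $1/(ij)$ ordered pairs of distinct cycles of lengths $i$ and $j$.

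Choose $k$ with $\exp(-(k-1)/4)<\varepsilon/3$. For $d$ large, the reduction is bad with probability at least $1-\varepsilon/3$, by Theorem~\ref{rare}.

The expected number of pairs of cusps with the same image and the same width is less than $3$. With probability at least $1-\varepsilon/3$, at most $18/\varepsilon$ cusps belong to such a pair. The other cusps are rational over any field of definition. All the cusps then become rational over an extension of degree at most $C=\lfloor18/\varepsilon\rfloor!$.

With probability $1-o(1)$, the pair is transitive and has no nontrivial automorphism, the genus is at least $2$, and all the widths are prime to $p$. The expected number of pairs of cusps above $\{0,1\}$ whose widths are both divisible by $n$ is $O(\log^2d/n^2)$. So with probability $1-o(1)$ we can take $\Gamma=\log^3d$.

Choose $c$ with $60Cc(k+1)\leq1/10$. Suppose that all the above events occur and that the ramification index is less than $c\log d$. Then $f$ and its cusps are defined over an extension of $K_0$ of degree $e\leq Cc\log d$. Theorem~\ref{relation} applies, and gives sets $I$ and $J$ as in Proposition~\ref{combinatorial} below. This has probability $o(1)$.
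\end{proof}

\begin{cor}\label{orbits}
\begin{enumerate}[(i)]
\item If $h(d)=o(\log d)$, the proportion of dessins $f$ of degree $d$ with $[\Q(f):\Q]\leq h(d)$ tends to $0$. In particular, the number of Galois orbits of dessins of degree $d$ is $o(d!)$.
\item For every $\varepsilon>0$ there is $c'>0$ such that, for $d$ large, the root discriminant of $\Q(f)$ is at least $\exp(c'd)$ for a proportion at least $1-\varepsilon$ of the dessins of degree $d$.
\end{enumerate}
\end{cor}

\begin{proof}
By the prime number theorem, the sum of $\log p$ over the primes of Theorem~\ref{main} is of order $d$. In particular such primes exist, and (i) follows.

For (ii), apply the theorem with $\varepsilon/2$. For $p$ in its range, let $\theta_p(f)$ be the proportion of the embeddings $\Q(f)\to\overline{K_0}$ which are unramified. It is also the proportion of the conjugates of $f$ whose field of moduli is unramified at the fixed place. So its mean is at most $\varepsilon/2$. By Markov's inequality, $\sum\theta_p(f)\log p\leq\frac12\sum\log p$ outside a proportion $\varepsilon$ of the dessins. The exponent of $p$ in the root discriminant is at least $(1-\theta_p(f))/2$, which gives the result.
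\end{proof}

\subsection{A combinatorial result}

\begin{prop}\label{combinatorial}
Fix $k$, and let $p\geq d/(k+1)$. Let $a$ and $b$ be independent and uniform in $S_d$. Consider the event that there are a set $I$ of cycles of $a$ and a set $J$ of cycles of $b$, each with at most $\frac1{10}\log d$ elements and of total length at least $p$, such that $w(I)-w(J)$ is at distance at most $\log^6d$ from $p\Z$. Its probability tends to $0$ when $d\to\infty$.
\end{prop}

\begin{proof}
Let $\ell_t$ be the number of cycles of a uniform element of $S_t$. The expected number of sets $I$ with at most $\frac1{10}\log d$ elements and $w(I)=t$ is $\Pr(\ell_t\leq\frac1{10}\log d)$. Now
\[\EE\,4^{-\ell_t}=\prod_{i=1}^t\Big(1-\frac3{4i}\Big)\leq t^{-3/4}.\]
For $t\geq p$, this expected number is therefore at most $4^{(\log d)/10}t^{-3/4}=O(d^{-0.61})$. The same holds for $J$, independently. There are $O(d\log^6d)$ possible pairs $(w(I),w(J))$. So the probability is $O(d^{-0.22}\log^6d)$.
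\end{proof}

\end{document}
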